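# EXTRA HEADS ON TRANSIENT GROUPS

Claude

*Autonomous unpublished manuscript*

Toss an independent coin with heads probability $p$ at every element of a countable group $G$. An *extra head scheme* selects a head in such a way that the other coins, viewed from it, are still independent with their original law. Let $G$ be transient, and list its elements in any order. We prove that there is an extra head scheme whose position $N$ in the list satisfies $\mathbf E e^{cN}<\infty$, where $c>0$ depends only on $p$. When $1/p$ is an integer, the scheme can be taken to be a function of the coins. The bound is optimal up to the value of $c$, and for nonamenable groups we obtain the exact exponential rate. In particular, the optimal tail on a Cayley graph is exponential in the volume of the ball unless the group is virtually $\mathbb Z$ or $\mathbb Z^2$. This answers a question of Holroyd and Peres.

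**1. Introduction.** Let $G$ be a countably infinite group with identity $o$, and let $0<p<1$. Let $\Gamma\in\{0,1\}^G$ have independent coordinates of mean $p$. We refer to elements of $G$ as *sites*, and we identify $\Gamma$ with the set $\{x:\Gamma(x)=1\}$ of *occupied* sites. The group acts by $(g\Gamma)(x)=\Gamma(g^{-1}x)$. An *extra head scheme* is a random site $X$ such that $X^{-1}\Gamma$ is distributed as $\Gamma$ conditioned on $\Gamma(o)=1$. It is *nonrandomized* if $X$ is a function of $\Gamma$.

Holroyd and Peres [6] constructed extra head schemes on every countable group, and showed that nonrandomized ones exist exactly when $1/p$ is an integer. They asked how small $X$ can be made on groups other than $\mathbb Z^d$, such as a free group, and how small it can be made without randomization.

We shall measure the size of $X$ without reference to a metric. Fix *any* enumeration $G=\{g_1,g_2,\ldots\}$, and define $N$ by $X=g_N$. Since $X$ is occupied, every scheme satisfies
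$$\mathbf P(N>n)\ge(1-p)^n. \tag{1}$$

Call $G$ *transient* if it has a finitely generated subgroup that is not finite, virtually $\mathbb Z$ or virtually $\mathbb Z^2$. For finitely generated $G$ this is equivalent to transience of simple random walk, by a theorem of Varopoulos.

THEOREM 1. *For each $p$ there exists $c=c(p)>0$ with the following property. For every transient group $G$ and every enumeration of $G$, there is an extra head scheme with*
$$\mathbf E\,e^{cN}<\infty.$$
*If $1/p$ is an integer, the scheme can be chosen nonrandomized.*

For nonamenable groups, even the rate in (1) is attained.

THEOREM 2. *For every nonamenable group $G$ and every enumeration of $G$, there is an extra head scheme with*
$$\mathbf P(N>n)=(1-p)^{n+o(n)}.$$
*If $1/p$ is an integer, the scheme can be chosen nonrandomized.*

Enumerating by word length gives the optimal tail on every Cayley graph. Write $|x|$ for word length and $V(r)=\#\{x:|x|\le r\}$.

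COROLLARY 3. *Let $G$ be infinite and finitely generated.*

(i) *If $G$ is virtually $\mathbb Z^d$ with $d\in\{1,2\}$, then some scheme has $\mathbf P(|X|>r)\le Cr^{-d/2}$, and every scheme has $\mathbf E|X|^{d/2}=\infty$.*

(ii) *In every other case, some scheme has*
$$\mathbf P(|X|>r)\le Ce^{-c(p)V(r)},$$
*and every scheme has $\mathbf P(|X|>r)\ge(1-p)^{V(r)}$. If $G$ is nonamenable, the tail $(1-p)^{(1+o(1))V(r)}$ is attained. When $1/p$ is an integer, both upper bounds are attained by nonrandomized schemes.*

For $G=\mathbb Z^d$, part (i) is due to Liggett [9] and Holroyd and Liggett [5], and the general case is an easy consequence. For $\mathbb Z^d$ with $d\ge3$, a randomized scheme with tail $\exp(-cr^d)$ was obtained in [6] from a transportation theorem of Talagrand [17]. Nonrandomized matchings of coin flips on $\mathbb Z^d$ were studied by Soo [14] and Timár [19]. For Poisson processes in $\mathbb R^d$ with $d\geq 3$, the optimal tail was reached without randomization by Markó and Timár [11] and by Timár [20].

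Beyond Euclidean space, Spinka and Yakir [15] recently obtained nonrandomized matchings of optimal tail for Poisson processes and perturbed vertex sets on nonamenable unimodular transitive graphs. That is the closest predecessor of Theorem 2, whose proof follows the method of Lyons and Nazarov [10].

The main case of Theorem 1 is that of a general amenable group, where neither a partition into cubes nor a spectral gap is available. The freedom to choose the enumeration appears to be new even on $\mathbb Z^3$. Talagrand's theorem concerns convex costs, whereas Theorem 1 places no condition on the shape of the sets $\{g_1,\ldots,g_n\}$. For instance, it gives a scheme on $\mathbb Z^3$ in which $\prod_i(1+|X_i|)$ exceeds $r$ with probability at most $C\exp(-c'r\log^2r)$.

Section 2 collects the tools and deduces Corollary 3. The amenable case of Theorem 1 takes three steps. In Section 3 we show that Hall's marriage condition holds for the displacements $g_1,\ldots,g_n$, with a surplus, up to an error exponentially small in $n$. In Section 4 we combine these separate statements, one for each $n$, into a single transport rule. In Section 5 we use the surplus to remove the randomization. Theorem 2 is proved in Section 6.

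**2. Transports and growth.** Put $\xi=p^{-1}\Gamma-1$, and
$$F_n=\{g_1,\ldots,g_n\},\qquad S_n=F_n\cup F_n^{-1}.$$

A *field* is a random function on $G$, and a *kernel* is a random function on $G\times G$. A collection of fields, kernels and random sets is *invariant* if its joint law with $\Gamma$ is preserved by left translations. A *factor* is a measurable function of $\Gamma$ that commutes with left translations.

Almost surely the configurations $x^{-1}\Gamma$, $x\in G$, are distinct; that is, the action is free. Hence there is a factor labeling of the sites by distinct real numbers. We use it to make finite choices equivariantly.

For an invariant field $f$ and an invariant set $A$, write $\langle f\rangle=\mathbf Ef(o)$ and $\langle A\rangle=\mathbf P(o\in A)$. We call $\langle A\rangle$ the *density* of $A$. An invariant kernel that is nonnegative or integrable satisfies the mass transport principle
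$$\mathbf E\sum_y\theta(o,y)=\mathbf E\sum_x\theta(x,o).$$

A *balanced transport rule* is a nonnegative factor kernel $\Theta$ with
$$\sum_y\Theta(x,y)=1,\qquad \sum_x\Theta(x,y)=p^{-1}\Gamma(y).$$

THEOREM 4 ([6], Theorem 10). *A random site $X$ is an extra head scheme if and only if the factor kernel defined by $\Theta(o,g)=\mathbf P(X=g\mid\Gamma)$ is a balanced transport rule.*

Nonrandomized schemes correspond to integer-valued rules.

A summable function $\nu$ on $G$ acts on functions by $(\nu f)(x)=\sum_g\nu(g)f(xg)$. Its adjoint, both on $\ell^2(G)$ and for the pairing $\langle fh\rangle$, is given by $\check\nu(g)=\nu(g^{-1})$. Composition of these operators corresponds to convolution. The largest atom of a convolution of probability measures is at most that of either factor.

For an invariant field define
$$\omega_n(f)=\max_{s\in F_n}\mathbf E|f(s)-f(o)|,\qquad \omega_n(A)=\omega_n(\mathbf 1_A).$$
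By invariance and the triangle inequality,
$$\mathbf E|f(g)-f(o)|\le m\,\omega_n(f)\qquad\text{for }g\in S_n^m. \tag{2}$$

Transience enters the amenable case only through the following result of Tessera and Tointon, which sharpens work of Breuillard, Green and Tao [3].

THEOREM 5 ([18]). *There is an absolute constant $c_0\in(0,1)$ such that the following holds. Let $S$ be a finite symmetric subset of a group, containing the identity. If $|S^m|\le c_0m^3|S|$ for some $m\ge1$, then the group generated by $S$ is finite, virtually $\mathbb Z$ or virtually $\mathbb Z^2$.*

This is the case $d=2$ of the finitary Gromov theorem of [18]. The conclusion there is that a finite-index subgroup, modulo a finite normal subgroup, has a central series with two cyclic factors.

For transient $G$, fix $n_0$ such that $F_{n_0}$ contains $o$ and generates a transient subgroup. Then
$$|S_n^m|\ge c_0m^3n\qquad\text{for all }n\ge n_0,\ m\ge1. \tag{3}$$

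PROOF OF COROLLARY 3. If $G$ is enumerated by increasing word length, then $|X|>r$ exactly when $N>V(r)$. So (ii) follows from (1) and Theorems 1 and 2.

For (i), let $H\cong\mathbb Z^d$ have finite index in $G$. The word metrics of $H$ and $G$ are comparable on $H$, and both assertions hold for $H$ ([6], Theorem 4). A scheme for $\Gamma|_H$ that is independent of the other coins is also a scheme for $\Gamma$. This gives the upper bound.

For the lower bound we coarse-grain as in [6]. Write $G$ as a disjoint union of sets $hT$, $h\in H$, with $T$ finite, and put $\Gamma'(h)=\max_{t\in T}\Gamma(ht)$. If $\Theta$ is a balanced rule for $\Gamma$, then
$$\Theta'(h,h')=|T|^{-1}\,\mathbf E\Big[\sum_{x\in hT,\,y\in h'T}\Theta(x,y)\Bigm|\Gamma'\Big]$$
is a balanced rule for the independent coins $\Gamma'$. It would inherit a finite moment of order $d/2$ from $\Theta$. □

**3. A Hall inequality.** In Sections 3–5, $G$ is amenable and transient. In this section and the next, $C$ denotes a constant depending only on $p$, whose value may change from line to line.

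PROPOSITION 6. *There exists $c_1=c_1(p)\in(0,p)$ such that for all $n\ge n_0$, all invariant sets $A$ and all $g\in G$,*
$$p^{-1}\langle\Gamma\cap AF_n\rangle\ge\langle A\rangle+\frac p{80}\,\omega_n(A)-Ce^{-c_1n}, \tag{4}$$
$$\big|\mathbf E[\xi(g)\mathbf 1_A(o)]\big|\le 2p^{-1}\omega_n(A)+Ce^{-c_1n}. \tag{5}$$

The set $A$ may depend on $\Gamma$ in an arbitrary way. The point of the next lemma is that local averages of $\mathbf 1_A$ nevertheless have little correlation with $\Gamma$. Fix $n\ge n_0$, and call a finitely supported probability measure on $G$ *flat* if its atoms are at most $1/n$.

LEMMA 7. *Let $\nu$ be a flat measure or a difference of two flat measures, and let $\varphi:\mathbb R\to\mathbb R$ be $1$-Lipschitz. For every invariant set $A$,*
$$\big|\langle\xi\,\varphi(\nu\mathbf 1_A)\rangle\big|\le\frac p{320}\,\omega_n(A)+Ce^{-c_1n}.$$

PROOF. Given $(\Gamma,A)$, choose independent signs $\sigma(x)\in\{-1,1\}$ with means $\Gamma(x)-p$. Unconditionally these signs are independent and fair, and
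$$\langle\xi\,\varphi(\nu\mathbf 1_A)\rangle=p^{-1}\langle\sigma\,\varphi(\nu\mathbf 1_A)\rangle.$$

Let $u_j$ be the uniform measure on $S_n^{2^j}$. Put
$$\tau=10^{-4}p^2,\qquad t_j=\tau2^{-5j/4},\qquad c_1=c_0\tau^2/2.$$
Fix a finite set $\Lambda\subset G$. For $B\subseteq\Lambda$ define
$$\Pi(B)=\sum_{j\ge0}t_j\,\|\mathbf 1_B-u_{j+1}\mathbf 1_B\|_1 .$$

Suppose first that $\nu$ is flat. We telescope over dyadic scales, much as in the construction of flows by Marks and Unger [12]. Let $Z_0=\check\nu(\sigma\mathbf 1_\Lambda)$ and $Z_{j+1}=u_{j+1}Z_j$. By (3), $Z_j(x)$ is an average of the values of $\sigma\mathbf 1_\Lambda$ with weights at most $(c_08^jn)^{-1}$. Therefore $|Z_j|\le1$, and $Z_j\to0$ uniformly. Hoeffding's inequality gives
$$\mathbf P(|Z_j(x)|>t_j)\le2\exp(-c_12^{j/2}n).$$
Since $u_{j+1}$ is symmetric,
$$\sum_{y\in\Lambda}\sigma(y)\,\nu\mathbf 1_B(y)=\sum_{j\ge0}\sum_xZ_j(x)\,(\mathbf 1_B-u_{j+1}\mathbf 1_B)(x).$$
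The absolute value of the right side is at most
$$\Pi(B)+\sum_{j\ge0}\sum_x\mathbf 1[|Z_j(x)|>t_j]\,(\mathbf 1_\Lambda+u_{j+1}\mathbf 1_\Lambda)(x).$$
The double sum does not depend on $B$, and its mean is at most $C|\Lambda|e^{-c_1n}$. Consequently, for both kinds of $\nu$, the bound
$$\mathbf E\max_{B\subseteq\Lambda}\Big[\sum_{y\in\Lambda}\sigma(y)\,\varphi(\nu\mathbf 1_B(y))-2\Pi(B)\Big]\le C|\Lambda|e^{-c_1n} \tag{6}$$
holds when $\varphi$ is the identity.

It then holds for every $1$-Lipschitz $\varphi$, by the contraction principle of Ledoux and Talagrand [8]. Indeed, for any real functions $a,b$ of $B$,
$$\begin{aligned}\max(b+\varphi(a))+\max(b-\varphi(a))&\le\max_{B,B'}\big[b(B)+b(B')+|a(B)-a(B')|\big]\\&=\max(b+a)+\max(b-a).\end{aligned}$$
Apply this at one site $y$ at a time, conditioning on the other signs.

Now take $B=A\cap\Lambda$ in (6). The quantity $\mathbf E|Bg\triangle B|$ is symmetric and subadditive in $g$, and $\sum_jt_j2^{j+1}\le13\tau$. Hence
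$$\mathbf E\,\Pi(B)\le13\tau\Big(|\Lambda|\,\omega_n(A)+\max_{s\in F_n}|\Lambda s\triangle\Lambda|\Big).$$
Also $\nu\mathbf 1_B(y)=\nu\mathbf 1_A(y)$ whenever $y\operatorname{supp}\nu\subseteq\Lambda$. Dividing by $|\Lambda|$ and letting $\Lambda$ run through a right Følner sequence, we obtain
$$\langle\sigma\,\varphi(\nu\mathbf 1_A)\rangle\le26\tau\,\omega_n(A)+Ce^{-c_1n}.$$
The same holds for $-\varphi$, and $26\tau/p\le p/320$. □

PROOF OF PROPOSITION 6. We bound $\mathbf 1_{AF_n}$ from below by functions to which Lemma 7 applies. Let $\nu$ be uniform on $F_n^{-1}$, and put
$$a=\nu\mathbf 1_A,\qquad b=\check\nu a,\qquad D=|\mathbf 1_A-b|,\qquad v=\langle a(1-a)\rangle.$$
Taking adjoints gives
$$\langle D\rangle=\langle\mathbf 1_A(1-b)\rangle+\langle(1-\mathbf 1_A)b\rangle=2v.$$

Let $s\in F_n$ attain the maximum in $\omega_n(A)$. For $t=o$ and $t=s$ write $b_t(y)=b(yt^{-1})$ and $D_t(y)=D(yt^{-1})$, and put $v'=\sum_t\langle|b_t-a|\rangle$. By the triangle inequality,
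$$\omega_n(A)=\langle|\mathbf 1_{As}-\mathbf 1_A|\rangle\le4v+v'.$$

The field $\mathbf 1_{AF_n}-a$ is at least $a(1-a)\geq 0$. It is also at least $(\mathbf 1_{At}-a)^+\ge(b_t-a)^+-D_t$. Combining these bounds with weights of total at most $1$ gives
$$\mathbf 1_{AF_n}\ge\Phi-\frac p{10}\sum_tD_t,\qquad\text{where}\quad\Phi=a+\frac{a(1-a)}2+\frac p{10}\sum_t(b_t-a)^+.$$
Since $\langle b_t-a\rangle=0$, we have $\langle\Phi\rangle=\langle A\rangle+v/2+pv'/20$. Multiply the last display by $p^{-1}\Gamma=1+\xi\in[0,p^{-1}]$ and take means:
$$p^{-1}\langle\Gamma\cap AF_n\rangle\ge\langle A\rangle+\frac v{10}+\frac{pv'}{20}+\langle\xi\Phi\rangle\ge\langle A\rangle+\frac p{40}\omega_n(A)+\langle\xi\Phi\rangle.$$
Lemma 7 applies to each of the four terms of $\Phi$, and (4) follows.

For (5), write $\mathbf 1_A=(\mathbf 1_A-a)+a$. The first part contributes at most $p^{-1}\omega_n(A)$. The second contributes $\mathbf E[\xi(o)a(g^{-1})]$, which is covered by Lemma 7. □

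**4. Construction of a transport.** Put $c=c_1/300$ and $w_j=e^{cj}$. For a nonnegative factor kernel define
$$\operatorname{cost}(\theta)=\sum_jw_j\,\mathbf E\,\theta(o,g_j).$$
For the rule associated with an extra head scheme, this equals $\mathbf Ee^{cN}$. Let $\pi$ be the measure on $G$ with $\pi(g_j)$ proportional to $e^{-2cj}$ and with total mass $|\pi|=p/400$.

THEOREM 8. *There is a balanced transport rule $\Theta^\circ$ of finite cost such that $\Theta^\circ(x,y)\ge\pi(x^{-1}y)\Gamma(y)$ for all $x,y$.*

The lower bound is needed only in Section 5. Once that much mass has been sent, the remaining supplies and demands are
$$\alpha=1-\pi\Gamma,\qquad\beta=(p^{-1}-|\pi|)\Gamma,$$
where $\pi\Gamma(x)=\sum_g\pi(g)\Gamma(xg)$. Both have mean $1-p|\pi|$. Since $\alpha=1-p|\pi|-p\,\pi\xi$, Proposition 6 gives, for $n\ge n_0$,
$$\langle\beta\mathbf 1_{AF_n}\rangle\ge\langle\alpha\mathbf 1_A\rangle+\frac p{800}\,\omega_n(A)-Ce^{-c_1n}. \tag{7}$$

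We use an entropically regularized transport problem in which the supply constraint is replaced by a quadratic penalty. Let $q(g_j)=2^{-j}e^{-w_j}$. For bounded $f:G\to\mathbb R$ define
$$Mf(y)=\log\sum_xq(x^{-1}y)e^{f(x)},$$
$$\theta_f(x,y)=\beta(y)\,q(x^{-1}y)\,e^{f(x)-Mf(y)},\qquad Tf(x)=\sum_y\theta_f(x,y).$$
Under $\theta_f$, each site $y$ receives exactly $\beta(y)$, while $x$ sends $Tf(x)$. For $k\ge1$ consider the equation
$$Tf=\alpha-f/k. \tag{8}$$

LEMMA 9. *Equation* (8) *has a factor solution $f=f_k$ with $|f|\le k/p$ and $\langle f\rangle=0$. If $u$ is the uniform measure on a finite set $B$, then*
$$\langle(uf)^2\rangle\le\frac{k^2}{p^2|B|}.$$

PROOF. Fix the configuration. The derivative of $T$ at $f$ is a graph Laplacian. It maps $h$ to
$$x\mapsto\sum_{x'}J(x,x')(h(x)-h(x')),\qquad J(x,x')=\sum_{y\in\Gamma}\frac{\theta_f(x,y)\theta_f(x',y)}{\beta(y)}.$$
The weights $J$ are symmetric. On the ball $\|f\|_\infty\le k/p$ their row sums are at most $K=p^{-1}e^{2k/p}$. Integrating along a segment shows that, for $f,f'$ in this ball,
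$$(Kf-Tf)-(Kf'-Tf')=KQ(f-f') \tag{9}$$
for some symmetric stochastic matrix $Q$ depending on $f,f'$.

Since $\|\alpha-T0\|_\infty\le1/p$, it follows that
$$f\mapsto\frac{\alpha+Kf-Tf}{K+1/k}$$
is a contraction of the ball into itself. Its fixed point solves (8). It is a factor because it is the limit of the iterates of $0$. By mass transport $\langle Tf\rangle=\langle\beta\rangle=\langle\alpha\rangle$, so $\langle f\rangle=0$.

Let $\Delta_zf$ be the change in $f$ when the coin at $z$ is turned over. Turning it over changes $\alpha$ by $|\pi|$ in $\ell^1(G)$. For fixed $h$, it changes $Th$ by $p^{-1}-|\pi|$ in $\ell^1(G)$. So (8) and (9) give
$$(K+1/k)\Delta_zf=KQ\Delta_zf+r,\qquad\|r\|_1\le1/p.$$
As $\Delta_zf$ is bounded, we may solve this by a Neumann series. Since $Q$ is also a contraction of $\ell^1(G)$, we get $\|\Delta_zf\|_1\le k/p$.

By the Efron–Stein inequality [1] and invariance,
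$$\langle(uf)^2\rangle\le\sum_z\mathbf E\big(u\Delta_zf(o)\big)^2=\mathbf E\|u\Delta_of\|_2^2\le\frac{(k/p)^2}{|B|}.\qquad\square$$

LEMMA 10. *For all sufficiently large $k$, we have $\langle f_k^2\rangle\le Ck^{19/20}$.*

PROOF. Write $f=f_k$ and $A_t=\{x:f(x)>t\}$. Put
$$n=\lceil10c_1^{-1}\log k\rceil,\qquad W=10\log k-\log q(g_n).$$
For large $k$ we have $n\ge n_0$ and $1\le W\le Ck^{1/30}$.

If $y\in A_{t+W}F_n$, then $e^{Mf(y)}\ge q(g_n)e^{t+W}=k^{10}e^t$. Since $\sum q\le1$, such a site receives at most a fraction $k^{-10}$ of its mass from outside $A_t$. By mass transport,
$$\langle\mathbf 1_{A_t}Tf\rangle\ge\langle\beta\mathbf 1_{A_{t+W}F_n}\rangle-k^{-10}.$$
Substitute (8) on the left, apply (7) on the right, and use $\alpha\le1$. The result is
$$k^{-1}\langle f\mathbf 1_{A_t}\rangle+\frac p{800}\,\omega_n(A_{t+W})\le\mathbf P(t<f(o)\le t+W)+Ck^{-10}. \tag{10}$$
Both terms on the left are nonnegative, the first because $\langle f\rangle=0$. Both vanish when $|t|>k/p+W$.

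Integrating (10) over $|t|\le k/p+W$ gives
$$\omega_n(f)\le\int\omega_n(A_t)\,dt\le CW.$$
Let $u$ be uniform on $S_n^R$, where $R=\lceil k^{2/5}\rceil$. By (2), (3) and Lemma 9,
$$\langle|f|\rangle\le\langle|f-uf|\rangle+\langle|uf|\rangle\le CRW+CkR^{-3/2}\le CWk^{2/5}.$$

Next integrate (10) over the same range with weight $t^2$. Since $\langle f\rangle=0$, we have $\int t^2\langle f\mathbf 1_{A_t}\rangle\,dt=\langle f^4\rangle/3$. Hence
$$\langle f^4\rangle\le CkW\big(\langle f^2\rangle+W^2\big).$$

If $\langle f^2\rangle\le W^2$, there is nothing to prove. Otherwise Hölder's inequality gives
$$\langle f^2\rangle^3\le\langle|f|\rangle^2\langle f^4\rangle\le CW^3k^{9/5}\langle f^2\rangle.$$
Thus $\langle f^2\rangle\le CW^{3/2}k^{9/10}\le Ck^{19/20}$. □

Let $\mathcal H$ be the Hilbert space of factor kernels with norm given by $\|\theta\|^2=\mathbf E\sum_y\theta(o,y)^2$. Because $w_j\to\infty$, a bound on the cost controls the tails of the row and column sums. Hence, if nonnegative kernels of bounded cost converge weakly in $\mathcal H$, their row and column sums converge weakly in $L^1$ to those of the limit. The cost of the limit is at most the lower limit of their costs.

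PROOF OF THEOREM 8. On bounded factor fields consider the concave functional
$$\mathcal D_k(h)=\langle\alpha h-\beta Mh\rangle-\frac{\langle h^2\rangle}{2k}.$$
By mass transport, its derivative at $f_k$ in the direction $h$ is $\langle(\alpha-Tf_k-f_k/k)h\rangle=0$. So $f_k$ maximizes it. Put $v_k=\mathcal D_k(f_k)$. For large $k$, Lemma 10 gives
$$v_{2k}=\mathcal D_k(f_{2k})+\frac{\langle f_{2k}^2\rangle}{4k}\le v_k+Ck^{-1/20}.$$
Hence $v_k$ is bounded above as $k$ runs through the powers of $2$.

Let $\theta_k=\theta_{f_k}$. On the event that $o$ is occupied, the numbers $\theta_k(g_j^{-1},o)/\beta(o)$ form a probability vector. Its relative entropy with respect to $(2^{-j})$ is nonnegative. Therefore
$$\begin{aligned}\operatorname{cost}(\theta_k)&\le\mathbf E\sum_j\theta_k(g_j^{-1},o)\log\frac{\theta_k(g_j^{-1},o)}{\beta(o)q(g_j)}\\&=\langle f_kTf_k-\beta Mf_k\rangle=v_k-\frac{\langle f_k^2\rangle}{2k}\le v_k.\end{aligned}$$

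Also $\|\theta_k\|^2\le1/p$. Let $\theta$ be a weak limit along a subsequence of the powers of $2$. It has finite cost and column sums $\beta$. Its row sums are $\alpha$, since $f_k/k\to0$ in $L^2$. Take $\Theta^\circ(x,y)=\theta(x,y)+\pi(x^{-1}y)\Gamma(y)$. □

**5. Removing the randomization.** In this section $1/p$ is an integer.

THEOREM 11. *There is an integer-valued balanced transport rule of finite cost.*

PROOF OF THEOREM 1. For amenable groups, combine Theorems 4, 8 and 11. For nonamenable groups, use Theorem 2 and the inequality $c<p<-\log(1-p)$. □

Two ideas in the next proof come from Bowen, Kun and Sabok [2]. One is that an extreme fractional matching is integral except on a family of bi-infinite paths. The other is that mixing in a little of a positive solution creates room to perturb those paths. Here the perturbation must also preserve finite cost, and we obtain it from Proposition 6 by duality.

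PROOF OF THEOREM 11. *Step 1: choice of the rule.* We use Stegall's variational principle [16] in the following form. Let $h$ be a lower semicontinuous function on the closed unit ball of a Hilbert space, bounded below and not identically $+\infty$. Then there is a continuous linear functional $\psi$ such that $h+\psi$ has a minimizer to which every minimizing sequence converges in norm.

Apply this in $\mathcal H$, with $h$ equal to the cost on balanced rules and to $+\infty$ elsewhere. Lower semicontinuity was noted in Section 4. Let $\Theta$ be the minimizer. We shall show that it is integer-valued.

A *circulation* is a factor kernel whose row and column sums vanish. Put $m=\min(\Theta,1-\Theta)$, and for $0\le\lambda\le\frac12$ let
$$m_\lambda(x,y)=\tfrac12m(x,y)+\lambda\pi(x^{-1}y)\Gamma(y).$$
If $\phi$ is a circulation with $|\phi|\le m_\lambda$, then both kernels $(1-\lambda)\Theta+\lambda\Theta^\circ\pm\phi$ are balanced rules. The average of their values of $h+\psi$ exceeds the minimum by $O(\lambda)$, so each of the two values does. Consequently
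$$\sup\{\|\phi\|:\phi\text{ a circulation},\ |\phi|\le m_\lambda\}\to0\qquad\text{as }\lambda\to0. \tag{11}$$
In particular, no nonzero circulation satisfies $|\phi|\le m/2$.

*Step 2: the fractional part consists of lines.* Form a bipartite graph on two copies of $G$, the *senders* and the *receivers*, by joining $x$ to $y$ when $m(x,y)>0$. All row and column sums of $\Theta$ are integers, so no vertex has degree $1$.

The graph has no cycles. Otherwise some fixed cycle has $m\geq\varepsilon$ on all its edges, for some $\varepsilon>0$, on an event of positive probability. By freeness we can shrink this event, keeping its probability positive, so that the translates of the cycle at which it occurs are disjoint. Alternating values $\pm\varepsilon/2$ on these translates give a forbidden circulation.

A finite forest has no more edges than nonisolated vertices. Counting in Følner sets, we see that the mean degree of a nonisolated vertex is at most $2$. So every nontrivial component is a bi-infinite path. Along such a path $\Theta$ alternates between two values with sum $1$, and $m$ is constant.

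Suppose that $\Theta$ is not integer-valued. Choose $m_*>0$ such that the senders on paths with $m\ge m_*$ have density $\ell>0$, and call these paths *lines*. Put $\eta=m_*\ell/1000$. Fix $\lambda>0$ such that the supremum in (11) is at most $\eta$. In the rest of the proof $L$ is an integer tending to infinity, and constants may depend on everything except $L$.

*Step 3: signs that are hard to predict.* Put
$$R=\lceil L^{1/2}\rceil,\qquad B=S_{n_0}^R,\qquad\delta=L^{-5/4},$$
and order the set $B$. By (3), $\delta|B|\to\infty$.

By the Ornstein–Weiss theorem [13], there are successively coarser factor partitions of $G$ into finite *cells* such that any two sites eventually share a cell. Given one of these partitions, a *segment* is a sequence $I=(x_0,\ldots,x_{2L-1})$ of consecutive senders on a line such that all the sets $x_iB$ lie in one cell.

Take the partition so coarse that the senders lying in some segment have density at least $3\ell/4$. In each cell choose a maximal family of disjoint segments. Every segment meets a chosen one, and the segments meeting a given one cover at most $6L$ senders. So the chosen segments cover a set of density $\ell'\ge\ell/4$. From now on we consider only chosen segments.

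Let $\chi:\mathbb Z/3\mathbb Z\to\{-1,0,1\}$ select the representative of each residue. For $u:G\to\mathbb Z/3\mathbb Z$ define
$$s_I(u)=\frac1L\sum_{i=0}^{L-1}\chi\big(u(x_{i+L})-u(x_i)\big)\in[-1,1].$$
A function $z:Y\to\mathbb Z/3\mathbb Z$ on a set $Y\subseteq G$ has an extension $\bar z$ to $G$, defined as follows. Put $\bar z(x)=z(xb)$, where $b$ is the first element of $B$ with $xb\in Y$, and put $\bar z(x)=0$ if there is none. (We list $o$ first in $B$.)

Consider a cell $K$ containing $n_K$ segments. For independent fair signs $\varepsilon_I$,
$$\mathbf E_\varepsilon\sum_{Y\subseteq K}\ \sum_{z:Y\to\mathbb Z/3\mathbb Z}\delta^{|Y|}\exp\Big(\sum_{I\subseteq K}\varepsilon_Is_I(\bar z)\Big)\le(1+3\delta)^{|K|}e^{n_K/2}.$$
So we can choose the signs, as a factor, such that for every cell $K$, every $Y\subseteq K$ and every $z$ on $Y$,
$$\sum_{I\subseteq K}\varepsilon_Is_I(\bar z)\le\frac{n_K}2+3\delta|K|+|Y|\log\frac1\delta. \tag{12}$$

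*Step 4: a field that predicts the signs.* In a segment $I$, let $y_i$ be the receiver between $x_i$ and $x_{i+1}$. Put $\sigma(x_{i+1},y_i)=\varepsilon_I$ for $0\le i<2L-1$, and put $\sigma=0$ on all other pairs. Then $\|\sigma\|\le1$.

Consider the $L^1$ space of factor kernels with norm $\mathbf E\sum_ym_\lambda(o,y)|\theta(o,y)|$. It contains the subspace of kernels $f(x)-f'(y)$, where $f,f'$ are bounded factor fields. A functional of norm at most $1$ on this space is given by pairing with a kernel $\phi$ satisfying $|\phi|\le m_\lambda$. It annihilates the subspace exactly when $\phi$ is a circulation, and its value at $\sigma$ is then at most $\|\phi\|\le\eta$.

By the Hahn–Banach theorem, there are therefore bounded factor fields $f,f'$ with
$$\mathbf E\sum_ym_\lambda(o,y)\,r(o,y)\le2\eta,\qquad r(x,y)=|\sigma(x,y)-f(x)+f'(y)|. \tag{13}$$

Let $U$ be an independent uniform variable on $[0,1)$, and define invariant fields
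$$u=\lfloor f/L+U\rfloor\bmod3,\qquad u'=\lfloor f'/L+U\rfloor\bmod3.$$
Note that $\lfloor a+U\rfloor\ne\lfloor a'+U\rfloor$ with probability at most $|a-a'|$.

Let $r_I$ be the sum of $r$ over the edges of the line between $x_0$ and $x_{2L-1}$. Then $|f(x_{i+L})-f(x_i)-\varepsilon_IL|\le r_I$. Hence the average of $\varepsilon_Is_I(u)$ over $U$ is at least $1-2r_I/L$.

For an invariant $\mathbb Z/3\mathbb Z$-valued field $\tilde u$, put
$$\Sigma(\tilde u)=\mathbf E\sum_{I\ni o}\varepsilon_Is_I(\tilde u).$$
Since $m_\lambda\ge m_*/2$ on lines, (13) and mass transport give $\mathbf E\sum_{I\ni o}r_I\le8L\eta/m_*$. Therefore
$$\Sigma(u)\ge\ell'-16\eta/m_*\ge0.9\,\ell'. \tag{14}$$

*Step 5: this field varies slowly.* Let $n=\lceil c_1^{-1}\log L\rceil$. Using the second term of $m_\lambda$ in (13), together with $|\sigma|\le1$, we get
$$\sum_{j\le n}\mathbf P\big(\Gamma(g_j)=1,\ u(o)\ne u'(g_j)\big)\le\frac{C}{L\pi(g_n)}\le CL^{-0.99}.$$
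Let $A_i=\{u=i\}$. By mass transport, the occupied sites lying in more than one of the three sets $A_iF_n$ have density at most $CL^{-0.99}$. Summing (4) over $i$ therefore gives
$$\sum_i\omega_n(A_i)\le CL^{-0.99}.$$
By (2), $\mathbf P(u(b)\ne u(o))\le CRL^{-0.99}$ for every $b\in B$.

Let $Y$ contain each site with probability $\delta$, independently of everything else, and let $z=u|_Y$. Then
$$\mathbf P(\bar z(o)\ne u(o))\le(1-\delta)^{|B|}+CRL^{-0.99}=o(1).$$
Changing one value alters $s_I$ by at most $2/L$, so $\Sigma(\bar z)=\Sigma(u)+o(1)$.

On a segment in a cell $K$, the field $\bar z$ depends only on the restriction of $z$ to $Y\cap K$. Apply (12) to the cell of $o$, divide by its size, and use mass transport. This gives
$$\Sigma(\bar z)\le\frac{\ell'}2+2L\delta\Big(3+\log\frac1\delta\Big)=\frac{\ell'}2+o(1).$$
As $\ell'\ge\ell/4$, this contradicts (14) for large $L$. □

**6. Nonamenable groups.** Here we prove Theorem 2. Give each occupied site $y$ an independent number $\kappa(y)\in\{\lfloor1/p\rfloor,\lceil1/p\rceil\}$ of *seats*, with mean $1/p$. Put $\kappa(y)=0$ for unoccupied $y$. Thus $\kappa\le2/p$, and the seats have density $1$, where the density of a set of seats is its mean number of members at $o$.

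In this section, factors are functions of $\kappa$. If $1/p$ is an integer, they are functions of $\Gamma$. Let $\mathcal G_n$ be the bipartite graph joining each site $x$ to all the seats in $xF_n$, and let $\mathcal N_n$ denote neighborhoods in this graph.

LEMMA 13. *There are numbers $\delta_n=(1-p)^{n+o(n)}$ such that, for all large $n$, every factor set $A$ of sites or of seats satisfies*
$$\langle\mathcal N_nA\rangle\ge\min\{2(\langle A\rangle-\delta_n),\,2/3\}.$$

PROOF. By a diagonal argument, it suffices to obtain $\delta_n=(1-p)^{(1-\varepsilon)n}$ for each fixed $\varepsilon>0$. Let $\eta>0$ be small in terms of $\varepsilon$ and $p$, and let $\rho>0$ be small in terms of $\eta$ and $p$. Put $a_0=p^2/32$. We require in particular that $\rho^2\le pa_0/6$.

By Kesten's theorem [7], there is a finitely supported symmetric probability measure $\nu$ whose norm on $\ell^2(G)$ is at most $\rho$. The same bound holds on factor fields of mean zero, as in [10]. Indeed, that space has an orthonormal product basis which $G$ permutes with finite stabilizers, so it embeds in a multiple of the regular representation.

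Take $n$ so large that $\operatorname{supp}\nu\subseteq F_n$. For a factor set $D\subseteq G$ of density $a>0$, we have
$$\langle(\nu\mathbf 1_D)^2\rangle\le a(a+\rho^2),\qquad\mathbf P(\nu\mathbf 1_D(o)=0)\le\rho^2/a. \tag{15}$$
Moreover, the support of $\nu\mathbf 1_D$ lies in $DF_n\cap DF_n^{-1}$.

Let $D$ be the set of locations of the members of $A$. If $a>a_0$, the second bound in (15) shows that the vertices on the other side that are not in $\mathcal N_nA$ have density at most $(2/p)\rho^2/a_0\le1/3$. So we may assume $a\le a_0$.

If $A$ consists of seats, the first bound in (15) and the Cauchy–Schwarz inequality give
$$\langle\mathcal N_nA\rangle\ge\frac a{2a_0}\ge2\langle A\rangle.$$

Suppose then that $A$ consists of sites. Call $x$ *rich* if $\nu\Gamma(x)\ge p/2$, and *poor* otherwise. If all the sites of a fixed finite set $E$ are poor, then
$$\sum_y\nu\mathbf 1_E(y)(\Gamma(y)-p)\le-p|E|/2.$$
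Since $\|\nu\mathbf 1_E\|_2^2\le\rho^2|E|$, Hoeffding's inequality bounds the probability of this by $\exp(-p^2|E|/(2\rho^2))$.

Call $x$ *exceptional* if $xF_n$ contains fewer than $\eta n$ occupied sites, or if some $y\in xF_n$ has more than $\eta n/4$ poor sites in $yF_n^{-1}$. The exceptional sites have density at most
$$\mathbf P(\operatorname{Bin}(n,p)<\eta n)+n2^n\exp\Big(-\frac{p^2\eta n}{8\rho^2}\Big).$$
By the choice of $\eta$ and $\rho$, this is at most $\delta_n$ for large $n$.

So $A$ has a factor subset $D'$ of density $a'\ge(\langle A\rangle-\delta_n)/2$ that contains no exceptional site and is either entirely rich or entirely poor. It is enough to show that $\langle\Gamma\cap D'F_n\rangle\ge4a'$.

In the rich case, $\langle\Gamma\,\nu\mathbf 1_{D'}\rangle\ge pa'/2$. Cauchy–Schwarz and (15) then give
$$\langle\Gamma\cap D'F_n\rangle\ge\frac{(pa'/2)^2}{2a_0a'}=4a'.$$
In the poor case, each site of $D'$ has at least $\eta n$ occupied neighbors, and each of these has at most $\eta n/4$ neighbors in $D'$. The claim follows by mass transport. □

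PROOF OF THEOREM 2. We use the augmenting path procedure of [4, 10]. Given a factor matching in $\mathcal G_n$ and an integer $l$, we can flip augmenting paths of length at most $l$ until none remains, as follows. Using the labels, color the paths of length at most $l$ with countably many colors, so that intersecting paths have different colors. Visit every color infinitely often, each time flipping all augmenting paths of that color.

A flip matches two new vertices, and no vertex ever becomes unmatched. Hence each vertex takes part in finitely many flips, and the limit has no augmenting path of length at most $l$. By mass transport, the density of sites that take part is at most $l$ times the initial density of unmatched sites.

Start from the empty matching at some large $n$, and carry out this procedure in $\mathcal G_n,\mathcal G_{n+1},\ldots$ in turn. At stage $n$ take $l=Kn$, where $K=K(p)$ is large. Let $u_n$ be the density of unmatched sites after stage $n$. It is also the density of unmatched seats.

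We claim that $u_n\le4\delta_n$. Suppose not. Let $A_0$ be the set of unmatched sites, and let $A_{i+1}$ be the set of partners of $\mathcal N_nA_i$. As long as $2i+1\le Kn$, every member of $\mathcal N_nA_i$ is matched. Lemma 13 then gives
$$\langle A_{i+1}\rangle\ge\min\{\tfrac32\langle A_i\rangle,\,2/3\}.$$
So alternating walks of length $O(n)$ from the unmatched sites reach a set of sites of density at least $2/3$. The same is true of alternating walks from the unmatched seats. The two sets intersect, which yields an augmenting path of length $O(n)$. For large $K$ this is a contradiction.

It follows that the partner of $o$ is assigned or changed after stage $n$ with probability at most
$$\sum_{j>n}4Kj\,\delta_{j-1}=(1-p)^{n+o(n)}.$$
The matchings therefore converge to a factor matching that covers every site, and hence every seat.

Let $\Theta(x,y)$ be the conditional probability, given $\Gamma$, that $x$ is matched to a seat at $y$. This is a balanced transport rule, and it is integer-valued if $1/p$ is an integer. Theorem 4 and (1) complete the proof. □

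**Open problems.**

(i) For amenable groups our constant $c(p)$ is far smaller than the rate in (1). Does the conclusion of Theorem 2 hold for every transient group and every enumeration?

(ii) The rule in Section 5 is obtained from a variational principle. Can it be chosen so that $X$ is determined after examining finitely many coins?
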